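\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{bm}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newcommand{\ITM}{\mathrm{ITM}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\be}{\bm{e}}
\newcommand{\bff}{\bm{f}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Transversality Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Transversality for Interval Translation Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
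An \emph{interval translation map} ($\ITM$) moves each of finitely many pieces of an interval by a translation, and the images may overlap. Drach, Staresinic and van Strien determined the linear relations among a family of vectors that record the critical itineraries of such a map. Their proof runs through two inductive procedures for refining partitions.

We give a short proof of the full theorem that needs neither procedure. A linear relation is turned into a step function which the transfer operator fixes outside one interval, and the coefficients of the relation are read off from this function. We also show by an example that the theorem does not extend to two components of the attractor, which answers a question of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Interval translation maps} ($\ITM$s) are defined like interval exchange transformations, except that the translated pieces are allowed to overlap. Let $I:=[0,1)$ and $r\ge2$. Given points $0=\beta_0<\beta_1<\dots<\beta_r=1$ and numbers $\gamma_1,\dots,\gamma_r$, put
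\[
T(x):=x+\gamma_s\quad\text{for }x\in I_s:=[\beta_{s-1},\beta_s).
\]
We call $T$ an $\ITM$ if $T(I)\subset I$. The sets $X_k:=T^k(I)$ decrease to the \emph{attractor} $X:=\bigcap_{k\ge0}X_k$. The map has \emph{finite type} if $X=X_k$ for some $k$.

Boshernitzan and Kornfeld \cite{BK} found a map that is not of finite type, and conjectured that such maps have measure zero in parameter space. This was confirmed for special families by Bruin and Troubetzkoy \cite{BT} and Bruin \cite{Br}, and for $r=3$ by Volk \cite{Vo}. For arbitrary $r$, Drach, Staresinic and van Strien proved that an open dense set of parameters consists of finite type maps. Their work first appeared as \cite{DSS0} and was later divided into \cite{DSS1,DSS2,DSS3}.

The perturbations in that work rest on a theorem about linear dependence. Take an interval on which a first return map is a translation, and follow its two endpoints until they return. Cutting these two orbits at the discontinuities of $T$ produces finitely many pieces, each recorded by a vector in $\R^{2r-1}$. The endpoints have the same itinerary, so the two groups of vectors have the same sum. We call this relation \emph{trivial}. The following is the main theorem of \cite{DSS1}; its precise form is Theorem~\ref{thm:main}.

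\begin{maintheorem}
Fix an interval component $J$ of $X$ and finitely many maximal periodic intervals, all with pairwise disjoint orbits. Take the vectors attached to their return maps, together with the vectors of the critical connections that start outside $X$. Then every linear relation among these vectors is a combination of trivial ones.
\end{maintheorem}

The only earlier proof we know is that of \cite{DSS0,DSS1}. It assigns weights to orbit points and looks for intervals of total weight zero. A first induction splits a partition along carefully chosen longest gaps. A second induction pushes partitions forward and distinguishes cases according to the types of their endpoints.

We keep the weights, but work with their distribution function $F$. The given relation implies the identity
\[
F(x)=\sum_{T(y)=x}F(y)\qquad(x\notin J).
\]
It follows at once that $F$ is supported in $X$, and then that $F$ is constant along its orbits in $X$ between visits to $J$. These constants are the coefficients of the trivial relations. The argument replaces all of \cite[Section 4]{DSS1}, and it relies on no result from that paper or elsewhere.

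Several ingredients have precedents. The weights come from \cite[Definition 4.3]{DSS1}, and the count in the proof of \cite[Proposition 4.6]{DSS1} amounts to evaluating the identity above at the midpoint of a chosen gap. Our simplification comes from proving and using it at all points at once. Converting a failure of transversality into a fixed point of a push-forward operator is a familiar strategy in holomorphic dynamics. There the fixed point is a quadratic differential, as in Thurston's theorem \cite{DH}; see Tsujii \cite{Ts} and Levin, Shen and van Strien \cite{LSS}. Sums of step functions along critical orbits are also classical in the study of invariant densities of expanding interval maps \cite{Pa,Ba}.

Section~\ref{sec:prelim} fixes notation and constructs the return maps. Section~\ref{sec:vectors} defines the vectors, states Theorem~\ref{thm:main}, derives two consequences, and gives a negative answer to \cite[Question 3.6]{DSS1}. Section~\ref{sec:proof} contains the proof of the theorem.

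\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

Intervals have the form $[a,b)$ with $a<b$. We call $\beta_1,\dots,\beta_{r-1}$ the \emph{discontinuities} of $T$. The \emph{itinerary} of a point lists the intervals $I_s$ that it visits, in order. The \emph{orbit} of a set $A$ is $O(A):=\bigcup_{k\ge0}T^k(A)$.

Each $x\in\R$ gives two \emph{signed points} $x^+$ and $x^-$, both with \emph{position} $x$. For $A\subset\R$ we write $x^+\in A$ if $[x,x+\epsilon)\subset A$ for some $\epsilon>0$, and $x^-\in A$ if $[x-\epsilon,x)\subset A$ for some $\epsilon>0$. The \emph{endpoints} of $[a,b)$ are $a^+$ and $b^-$. We set $T(x^\pm):=(x+\gamma_s)^\pm$ when $x^\pm\in I_s$. Since $T(X)\subset X$, signed points of $X$ are mapped to signed points of $X$. The set of \emph{critical points} is
\[
\cC:=\{\beta_s^+,\beta_s^-:1\le s\le r-1\}.
\]
A step function $F$ is evaluated at signed points by taking one-sided limits.

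\subsection{Basic results and definitions}

The material of this subsection is elementary and is also found in \cite[Section 2]{DSS1}. We include proofs so that the paper is self-contained.

\begin{lemma}\label{lem:inj}
$T$ is injective on the signed points of $X$.
\end{lemma}

\begin{proof}
Otherwise $X$ contains disjoint intervals $U,U'$ with $T(U)=T(U')$. Then $X_{k+1}=T(X_k\setminus U)$, and so the lengths satisfy $|X_{k+1}|\le|X_k|-|U|$ for every $k$. This is impossible.
\end{proof}

\begin{definition}
An \emph{interval component} of $X$ is a maximal interval contained in $X$. A \emph{maximal periodic interval} is a maximal interval of periodic points with a common itinerary.
\end{definition}

The next two lemmas describe the first return maps to such intervals.

\begin{lemma}\label{lem:return}
Let $J=[a_0,a_N)$ be an interval component of $X$. Only finitely many interior points $a_1<\dots<a_{N-1}$ of $J$ meet a discontinuity before their first return to $J$, time $0$ included. The points of $K_j:=[a_{j-1},a_j)$ have a common finite return time $\rho(K_j)$, and a common itinerary before that time. For $0<j<N$, the point $a_j$ meets a discontinuity at a time smaller than both $\rho(K_j)$ and $\rho(K_{j+1})$.
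\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inj}, $T$ is injective on $O(J)$. Suppose that $x,y\in J$ meet the same discontinuity before returning, at times $k\le l$. Then $x=T^{l-k}(y)$, which forces $k=l$ and $x=y$. This proves finiteness.

The sets $T^k(K_j)$ have equal length, so two of them intersect. By injectivity, $T^\rho(K_j)$ meets $J$ for some least $\rho\ge1$. No interior point of $K_j$ meets a discontinuity before time $\rho$. Hence each of $K_j,\dots,T^{\rho-1}(K_j)$ is an interval inside a single $I_s$. The interval $T^\rho(K_j)\subset X$ meets $J$, so it lies in $J$ by maximality.

Finally, let $l$ be the first time at which $a_j$ meets a discontinuity. For $1\le k\le l$, the map $T^k$ translates a small neighbourhood of $a_j$ onto an interval in $X$ that contains $T^k(a_j)\notin J$. By maximality this interval misses $J$. So points on either side of $a_j$ return later than $l$.
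\end{proof}

\begin{lemma}\label{lem:periodic}
Let $K$ be a maximal periodic interval. Then $K\subset X$, the points of $K$ have a common first return time $\rho(K)$, and $T^{\rho(K)}$ is the identity on $K$. The orbit of each endpoint of $K$ contains an endpoint of some $I_s$.
\end{lemma}

\begin{proof}
Periodic points lie in $X$. Each $T^k$ acts on $K$ as a translation, say by $t_k$. If $T^k(K)$ meets $K$, the common itinerary is $k$-periodic. Then $t_{mk}=mt_k$ for all $m$, and so $t_k=0$. This proves the first assertion. If the second failed, we could extend $K$ slightly past that endpoint without changing the first $\rho(K)$ symbols of the itinerary. The added points would be periodic with the same itinerary, contrary to maximality.
\end{proof}

\section{Linear Dependence of Dynamical Vectors}\label{sec:vectors}

\subsection{Dynamical vectors and statement of Theorem~\ref{thm:main}}

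Fix an interval component $J=J_0$ of $X$ and maximal periodic intervals $J_1,\dots,J_n$, where $n\ge0$, such that the orbits $O(J_i)$ are pairwise disjoint. The intervals $K_1,\dots,K_N$ of Lemma~\ref{lem:return} and the intervals $J_1,\dots,J_n$ will be called \emph{bases}. A base $K=[a,b)$ with return time $\rho=\rho(K)$ has two \emph{sides}:
\[
\text{the $+$-side }\ a^+,T(a^+),\dots,T^{\rho-1}(a^+),
\qquad
\text{the $-$-side }\ b^-,T(b^-),\dots,T^{\rho-1}(b^-).
\]
They have the following property.

\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The sides lie in $X$, each meets $J_0\cup\dots\cup J_n$ only in its initial point, and no signed point occurs twice on them.
\end{enumerate}

The first two claims follow from the definitions. For the third, let $T^k(p)=T^l(q)$ be two occurrences, with initial points $p,q$ and $k\le l$. Lemma~\ref{lem:inj} gives $p=T^{l-k}(q)$, so $k=l$ and $p=q$ by the second claim.

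Let $\be_1,\dots,\be_r,\bff_1,\dots,\bff_{r-1}$ be the standard basis of $\R^r\oplus\R^{r-1}$. Write $\be(p):=\be_s$ for $p\in I_s$, and $\bff(c):=\bff_s$ for $c=\beta_s^\pm\in\cC$. An \emph{arc} $p\to q$ is a piece of orbit from a signed point $p$ to $q=T^\ell(p)$, where $\ell\ge0$. Its \emph{points} are $T^k(p)$ for $0\le k<\ell$, so the end is not counted. Put
\[
E(p\to q):=\sum_{k=0}^{\ell-1}\be(T^k(p)).
\]

\begin{definition}[Dynamical vectors]\label{def:vectors}
Consider a side with initial point $p$ and return time $\rho$. Let $c_1,\dots,c_m$ be the critical points on it, in order. If $m\ge1$, they cut it into arcs $p\to c_1\to\dots\to c_m\to T^\rho(p)$, of which the first may be empty. These arcs define the \emph{first landing}, \emph{critical connection} and \emph{return} vectors
\begin{align*}
L&:=E(p\to c_1)-\bff(c_1),\\
C_k&:=E(c_k\to c_{k+1})+\bff(c_k)-\bff(c_{k+1})\qquad(1\le k<m),\\
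R&:=E(c_m\to T^\rho(p))+\bff(c_m).
\end{align*}
If $m=0$, the side is \emph{uncut} and carries only the return vector $R:=E(p\to T^\rho(p))$. Two conventions apply.
\begin{itemize}
\item For $0<j<N$, the sides starting at $a_j^+$ and $a_j^-$ have the same first landing vector, by Lemma~\ref{lem:return}. It is listed once, as $L_j$, with the arc that starts at $a_j^+$. The first landing vectors of $a_0^+$ and $a_N^-$, when they exist, are $L_0$ and $L_N$.
\item On a side of $J_1,\dots,J_n$ with $m\ge1$, we have $T^\rho(p)=p$. The last and first arcs are joined into one arc $c_m\to c_1$, and $R,L$ are replaced by the critical connection vector $C_m:=R+L$.
\end{itemize}
Next, let $\cC_{\neg X}$ be the set of critical points $c\notin X$ for which $T^\ell(c)\in\cC$ for some $\ell\ge1$. Take the least such $\ell$, put $c':=T^\ell(c)$, and define
\[
C_c:=E(c\to c')+\bff(c)-\bff(c').
\]
We denote by $\cV$ the indexed family of all these vectors.
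\end{definition}

Thus every member of $\cV$ comes with an arc, and the definition shows the following.

\begin{enumerate}[label=(P\arabic*),start=2]
\item\label{P2} The vector of an arc $p\to q$ is $E(p\to q)+\bff(p)-\bff(q)$, with some of the last two terms possibly omitted. A term is omitted only when its point lies in $J$. The one exception is an uncut side of a periodic interval, where $p=q$ and both terms are omitted.
\end{enumerate}

The $\bff$-terms cancel along each side. Hence the vectors on the two sides of a base $K$ have the same sum $\Sigma(K)$, which counts the visits of $K$ to each $I_s$ before it returns. This equality is the \emph{trivial relation} of $K$.

\begin{theorem}[{\cite[Theorem 3.5]{DSS1}}]\label{thm:main}
Suppose that real numbers $\alpha(v)$ satisfy
\begin{equation}\label{eq:relation}
\sum_{v\in\cV}\alpha(v)\,v=0.
\end{equation}
Then there is a number $\lambda(K)$ for each base $K$ such that:
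\begin{enumerate}[label=\textup{(\roman*)}]
\item $\alpha(C_c)=0$ for every $c\in\cC_{\neg X}$;
\item $\alpha(L_j)=\lambda(K_{j+1})-\lambda(K_j)$ whenever $L_j$ exists, where $\lambda(K_0)=\lambda(K_{N+1}):=0$;
\item every critical connection or return vector on the $\pm$-side of $K$ has coefficient $\pm\lambda(K)$.
\end{enumerate}
In other words, \eqref{eq:relation} is the combination of the trivial relations with coefficients $\lambda(K)$.
\end{theorem}

\begin{remark}
In the notation of \cite{DSS1}, the $+$-side of $K_{j+1}$ carries $C^{0,+}(j,k)$ and $R_j^{0,+}$, and its $-$-side carries $C^{0,-}(j+1,k)$ and $R_{j+1}^{0,-}$. The sides of $J_i$, for $i\ge1$, carry $C^{i,+}(0,k)$ and $C^{i,-}(1,k)$. So (iii) is the first group of equalities in their theorem, and together with (i) and (ii) it gives the second group. Uncut sides of $K_1$ and $K_N$ are the variant in \cite[Remark 3.7]{DSS1}. Our family may be slightly larger than theirs, since it includes uncut periodic sides, and since $c\notin X$ only means that no one-sided neighbourhood of $c$ lies in $X$. This can only strengthen the statement. Nothing is assumed about the type of $T$.
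\end{remark}

\subsection{Two consequences of Theorem~\ref{thm:main}}

The first consequence contains \cite[Corollary 3.8]{DSS1}, from which the Perturbation Lemma is derived there.

\begin{corollary}\label{cor:indep}
For each base, delete from $\cV$ one critical connection or return vector on one of its sides. The remaining vectors are linearly independent.
\end{corollary}

\begin{proof}
In a relation among them, every $\lambda(K)$ is zero by (iii). So all coefficients vanish.
\end{proof}

For the second, let $V_j^\pm$ be the span of the vectors on the $\pm$-side of $K_j$, including its first landing vector if there is one.

\begin{corollary}\label{cor:transv}
We have $V_j^+\cap V_j^-=\R\,\Sigma(K_j)$ for $1\le j\le N$, and $V_j^-\cap V_{j+1}^+=\R\,L_j$ for $1\le j<N$. Every other pair of these $2N$ subspaces has zero intersection.
\end{corollary}

\begin{proof}
The vectors on two sides of different bases are jointly independent by Corollary~\ref{cor:indep}, so the spans meet in the span of the shared members of $\cV$. An element of $V_j^+\cap V_j^-$ gives a relation in which $\lambda(K)=0$ for all $K\ne K_j$. It is therefore a multiple of $\Sigma(K_j)$.
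\end{proof}

The line $\R\,L_j$ is not listed in \cite[Lemma 3.10]{DSS1}. It has to be, because $L_j$ is by definition a generator of both $V_j^-$ and $V_{j+1}^+$. The equalities between coefficients in that lemma are not affected.

\subsection{Several interval components}\label{subsec:example}

Question 3.6 of \cite{DSS1} asks whether the theorem survives if $J_1,\dots,J_n$ may be interval components of $X$. We take this to mean that each component contributes its first landing, critical connection and return vectors in the same way as $J$. The answer is no.

Take $r=5$, $\beta_s=s/5$ and $(\gamma_1,\dots,\gamma_5)=\frac15(1,-1,-1,1,-1)$. Then $T$ swaps $I_1$ with $I_2$, swaps $I_4$ with $I_5$, and maps $I_3$ onto $I_2$. The attractor consists of the invariant components $J=[0,\beta_2)$ and $J'=[\beta_3,1)$. Among their first landing vectors are $L_1=-\bff_1$ and $L_2=-\bff_2$ for $J$, and $L_0'=-\bff_3$ for $J'$. The endpoints of $I_3$ lie in $\cC_{\neg X}$, with
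\[
C_{\beta_2^+}=\be_3+\bff_2-\bff_1,\qquad C_{\beta_3^-}=\be_3+\bff_3-\bff_2.
\]
Hence $C_{\beta_2^+}-C_{\beta_3^-}=L_1-2L_2+L_0'$, and this relation violates (i).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview of the proof}

We attach a step function $F$ to the relation \eqref{eq:relation}. The $\be$-coordinates of the relation allow us to cut $F$ at the discontinuities without creating new jumps. The $\bff$-coordinates then show that translating the pieces and adding them up reproduces $F$ outside $J$. This is Lemma~\ref{lem:transfer}. Lemma~\ref{lem:support} draws the dynamical conclusions, and $\lambda(K)$ turns out to be the value of $F$ on $K$.

\subsection{The step function of a relation}

Assume \eqref{eq:relation}. Put the weight $\alpha(v)$ on each point of the arc of $v$, and let $\mu(p)$ be the total weight received by the signed point $p$. For a real or signed point $p$ with position $t$, let $H_p$ be the indicator function of $[t,\infty)$. Define the right-continuous step function
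\[
F:=\sum_p\mu(p)H_p .
\]
Its jump at $t$ is $\mu(t^-)+\mu(t^+)$.

\begin{lemma}[Transfer identity]\label{lem:transfer}
The function $F$ vanishes outside $I$. If $p$ is an endpoint of some $I_s$ and has sign $\pm$, then
\begin{equation}\label{eq:endpoint}
\mu(p)=\pm F(p).
\end{equation}
For every real or signed point $x\notin J$,
\begin{equation}\label{eq:transfer}
F(x)=\sum_{T(y)=x}F(y).
\end{equation}
\end{lemma}

\begin{proof}
Put $F_s:=\sum_{p\in I_s}\mu(p)H_p$. The $\be_s$-coordinate of \eqref{eq:relation} says that $\sum_{p\in I_s}\mu(p)=0$, so $F_s$ vanishes outside $I_s$. Since $F=\sum_sF_s$, we get $F=F_s$ on $I_s$ and $F=0$ outside $I$. The jumps of $F_s$ at $\beta_{s-1}$ and $\beta_s$ are $\mu(\beta_{s-1}^+)$ and $\mu(\beta_s^-)$, which gives \eqref{eq:endpoint}. Moreover,
\[
\sum_{T(y)=x}F(y)=\sum_sF_s(x-\gamma_s)=\sum_p\mu(p)H_{T(p)}(x).
\]
Subtract $F(x)$ and telescope along each arc. If $p_v\to q_v$ denotes the arc of $v$, the result is
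\begin{equation}\label{eq:telescope}
\sum_{T(y)=x}F(y)-F(x)=\sum_{v\in\cV}\alpha(v)\bigl(H_{q_v}(x)-H_{p_v}(x)\bigr).
\end{equation}

Now let $x\notin J$. Because $J$ is an interval, $H_p(x)$ takes the same value $h$ for all signed points $p\in J$. Define a linear functional $\varphi$ by
\[
\varphi(\be_s):=0,\qquad\varphi(\bff_s):=h-H_{\beta_s}(x).
\]
A term $\bff(p)$ contributes $h-H_p(x)$ to $\varphi$, and for $p\in J$ this quantity is zero. So \ref{P2} gives $\varphi(v)=H_{q_v}(x)-H_{p_v}(x)$ for every $v\in\cV$; in the exceptional case of \ref{P2} both sides vanish. The right-hand side of \eqref{eq:telescope} is therefore $\varphi\bigl(\sum_v\alpha(v)v\bigr)=0$.
\end{proof}

\begin{lemma}[Support and invariance]\label{lem:support}
Let $p$ be a signed point.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $p\notin X$, then $F(p)=0$.
\item If $p\in X$ and $T(p)\notin J$, then $F(T(p))=F(p)$.
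\end{enumerate}
\end{lemma}

\begin{proof}
Let $S:=\{x\in\R:F(x)\ne0\}\subset I$. By \eqref{eq:transfer}, $S\subset J\cup T(S)$. As $J\subset X$, the inclusion $S\subset X_k$ implies $S\subset X_{k+1}$. Hence $S\subset X$, and (a) follows because $F$ is a step function.

For (b), apply \eqref{eq:transfer} at $T(p)$. By Lemma~\ref{lem:inj}, all preimages other than $p$ lie outside $X$, so they contribute nothing by (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

It remains to read off the coefficients.

\smallskip
\emph{Step 1: critical points outside $X$.}
A critical point can lie on an arc only as its first point, and the sides lie in $X$. So $c\in\cC_{\neg X}$ lies only on the arc of $C_c$. By \eqref{eq:endpoint} and Lemma~\ref{lem:support}(a),
\[
\alpha(C_c)=\mu(c)=\pm F(c)=0.
\]
This is (i), and we discard the vectors $C_c$. By \ref{P1}, the remaining arcs are disjoint and repeat no point. Thus $\mu=\alpha(v)$ on the arc of $v$, and $\mu=0$ off these arcs.

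\smallskip
\emph{Step 2: the numbers $\lambda(K)$.}
By \ref{P1}, no point of a side has its position in the interior of a base. So $F$ is constant on each base $K$, and we call its value $\lambda(K)$. By Lemma~\ref{lem:support}(b) and \ref{P1}, $F=\lambda(K)$ at every point of both sides of $K$.

\smallskip
\emph{Step 3: the vectors that start in $J$.}
For $0\le j\le N$, let $v_j:=L_j$ if this vector exists. Otherwise $j\in\{0,N\}$ and the side starting at $a_j$ is uncut, and we let $v_j$ be its return vector. We claim that
\begin{equation}\label{eq:jump}
\alpha(v_j)=\mu(a_j^-)+\mu(a_j^+)=\lambda(K_{j+1})-\lambda(K_j).
\end{equation}
By maximality of $J$, the points $a_0^-$ and $a_N^+$ are not in $X$, so $\mu$ and $F$ vanish there. The second equality therefore just computes the jump of $F$ at $a_j$.

If $a_j$ is not a discontinuity, the first equality holds because exactly one arc point has position $a_j$, namely the first point of the arc of $v_j$. If $a_j=\beta_s$, then $v_j=-\bff_s$. By \ref{P1}, the points $a_j^\pm$ can occur on sides only as initial points. So no other vector has a term $-\bff_s$, and the vectors with a term $+\bff_s$ are those whose arcs contain $a_j^-$ or $a_j^+$. The first equality is then the $\bff_s$-coordinate of \eqref{eq:relation}.

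Formula \eqref{eq:jump} proves (ii). It also proves (iii) for uncut sides of $K_1,\dots,K_N$.

\smallskip
\emph{Step 4: all other vectors.}
Let $v$ be any other critical connection or return vector, on the $\pm$-side of a base $K$. Its arc contains an endpoint $p$ of some $I_s$. Indeed, either the arc starts at a critical point, or it is an uncut periodic side and Lemma~\ref{lem:periodic} applies. By Step 1, \eqref{eq:endpoint} and Step 2,
\[
\alpha(v)=\mu(p)=\pm F(p)=\pm\lambda(K).
\]
This proves (iii) and completes the proof. \qed

\begin{remark}
The restriction to a single component enters in the definition of $h$ in Lemma~\ref{lem:transfer}. No such common value exists when $x$ lies between two components, as it does for $x\in I_3$ in Subsection~\ref{subsec:example}. On the other hand, $J$ may be left out altogether: take $J=\emptyset$ and $h=0$, and skip Step 3.
\end{remark}

\begin{thebibliography}{DSvS26c}

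\bibitem[Bal07]{Ba}
V.~Baladi, \emph{On the susceptibility function of piecewise expanding interval maps}, Comm. Math. Phys. \textbf{275} (2007), 839--859.

\bibitem[BK95]{BK}
M.~Boshernitzan and I.~Kornfeld, \emph{Interval translation mappings}, Ergodic Theory Dynam. Systems \textbf{15} (1995), 821--832.

\bibitem[Bru07]{Br}
H.~Bruin, \emph{Renormalization in a class of interval translation maps of $d$ branches}, Dyn. Syst. \textbf{22} (2007), 11--24.

\bibitem[BT03]{BT}
H.~Bruin and S.~Troubetzkoy, \emph{The Gauss map on a class of interval translation mappings}, Israel J. Math. \textbf{137} (2003), 125--148.

\bibitem[DH93]{DH}
A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem[DSvS24]{DSS0}
K.~Drach, L.~Staresinic and S.~van Strien, \emph{Density of stable interval translation maps}, arXiv:2411.14312.

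\bibitem[DSvS26a]{DSS1}
K.~Drach, L.~Staresinic and S.~van Strien, \emph{Transversality for interval translation maps}, arXiv:2605.00173.

\bibitem[DSvS26b]{DSS2}
K.~Drach, L.~Staresinic and S.~van Strien, \emph{Characterisation of stability for interval translation maps}, arXiv:2605.00190.

\bibitem[DSvS26c]{DSS3}
K.~Drach, L.~Staresinic and S.~van Strien, \emph{Topological prevalence of finite type interval translation maps}, arXiv:2605.00186.

\bibitem[LSvS19]{LSS}
G.~Levin, W.~Shen and S.~van Strien, \emph{Transversality for critical relations of families of rational maps: an elementary proof}, in: New Trends in One-Dimensional Dynamics, Springer Proc. Math. Stat. \textbf{285}, Springer, Cham, 2019, 201--220.

\bibitem[Par60]{Pa}
W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 401--416.

\bibitem[Tsu00]{Ts}
M.~Tsujii, \emph{A simple proof for monotonicity of entropy in the quadratic family}, Ergodic Theory Dynam. Systems \textbf{20} (2000), 925--933.

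\bibitem[Vol14]{Vo}
D.~Volk, \emph{Almost every interval translation map of three intervals is finite type}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 2307--2314.

\end{thebibliography}

\end{document}
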